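\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\obj}[1]{\lvert #1\rvert}
\newcommand{\Ns}{\mathbb{N}^s}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Fin}{\mathsf{Fin}^s}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\sst}{\mathsf{SST}}
\newcommand{\Lim}{\mathsf{lim}\,}
\newcommand{\steq}{\stackrel{s}{=}}
\newcommand{\iso}{\simeq^s}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\sm}[1]{\Sigma\left(#1\right).\,}
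\newcommand{\prd}[1]{\Pi_{#1}\,}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Fibrant Limits in 2-Level Type Theory without Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altenkirch, Capriotti and Kraus proved in 2-level type theory that a Reedy
fibrant diagram over an inverse category with finitely many objects has a
fibrant limit. The usual proofs process the objects in order of rank, and they
need auxiliary results on finite sets to arrange this. We give a proof that
takes the objects in any order. It is a single induction along the given
enumeration, in which the next object splits a restriction map into three
factors: one is a fibration by the Reedy condition, and the other two by the
induction hypothesis. No maximal object, bound on the ranks, finite product or
subcategory is needed. The argument is constructive, allows arbitrary pretypes
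of arrows, and does not require the values of the diagram to be fibrant. As an
application, we recover the types of truncated semi-simplicial types.
\end{abstract}
\maketitle

\section{Introduction: The Cost of Ordering the Objects}

In homotopy type theory, a structure with points, lines, triangles and higher
cells is conveniently presented by type families, each indexed by the
boundaries that the earlier ones provide. For a fixed dimension, the type of
boundaries can be written down as a nested $\Sigma$-type. Doing so for a
variable dimension is the problem of semi-simplicial types, which remains open
in the standard theory~\cite{Alt26}.

Building on Voevodsky's proposal of a system with two
equalities~\cite{Voe13}, Altenkirch, Capriotti and Kraus~\cite{ACK16}
introduced a 2-level theory in which the construction can be done uniformly in
a strict natural number. There, boundaries form a strict limit, which is at
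first only a pretype. Their main theorem~\cite[Theorem~4.10]{ACK16} turns it
into a type: every Reedy fibrant diagram over an essentially finite inverse
category has a fibrant limit.

The reason is that the limit is a nested $\Sigma$-type with one entry for each
object, in which objects of lower rank come first. The hypothesis, however,
supplies only \emph{some} enumeration of the objects. Earlier proofs bridge
this gap by reorganising the objects: they repeatedly find and delete one of
maximal rank, or group them by rank, or sort them.

This work can be omitted. For downward closed sets of objects $S \subseteq T$,
we show that restricting cones from $T$ to $S$ is a fibration. \emph{Any}
object $z$ of $T \setminus S$ cuts this restriction into three: one for the
objects below $z$, one for $z$, and one for the rest. The middle one is
controlled by the Reedy condition at $z$. The outer two no longer involve $z$,
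so we may strike $z$ from the enumeration and continue.

\subparagraph*{Contributions of the paper}
\begin{itemize}
\item We prove the theorem of~\cite{ACK16} in full
  (Theorem~\ref{thm:main}) with one induction, during which the category, the
  diagram and the enumeration stay fixed. The proof uses no result from the
  literature.
\item We derive the types of truncated semi-simplicial types from it, and show
  that they represent all Reedy fibrant diagrams of that shape up to strict
  isomorphism (Corollary~\ref{cor:sst}).
\end{itemize}

\subparagraph*{Related work}
The closest work is~\cite{ACK16}, whose proof deletes an object of maximal
rank. The theorem reappears with this strategy in~\cite{Cap17,ACKS23}, and
Annenkov~\cite{Ann18} describes a formalisation in Lean. It internalises a
result of Shulman~\cite[Lemma~11.8]{Shu15} on type-theoretic fibration
categories. The classical argument in abstract homotopy theory adds all
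objects of one rank at a time; see R\u{a}dulescu-Banu~\cite[Chapter~9]{RB06}.
Kapulkin and Lumsdaine~\cite{KL21} and Almeida~\cite[Section~4.1]{Alm26}, who
need specified context extensions, work with chosen orderings.

Taking limits over downward closed sets is standard, and so is the step that
adds one object (Lemma~\ref{lem:step}); a form of that step is the core of the
proof in~\cite{ACK16}. Our contribution is the induction that assembles these
steps. Splitting at an arbitrary pivot is the idea of Hoare's
quicksort~\cite{Hoa62}. Recursing twice on the same shorter part of an
enumeration is familiar from Warshall's algorithm~\cite{War62}. We do not know
of an earlier proof of the theorem along these lines.
Section~\ref{sec:comparison} lists exactly what it saves.

\subparagraph*{Organisation}
Section~\ref{sec:setting} fixes the type theory.
Section~\ref{sec:reedy} proves the theorem, and Section~\ref{sec:sst} applies
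it to semi-simplicial types. We conclude in Section~\ref{sec:conclusions}.

\section{The 2-Level Setting} \label{sec:setting}

We work in the theory of~\cite[Section~2.2]{ACK16}, of which we need only the
following part. The universes $\UU^s$ of \emph{pretypes} are closed under
$\Pi$, $\Sigma$ and strict coproducts $+^s$. They contain the unit type
$\unit$, a strict empty pretype and the strict natural numbers $\Ns$. Strict
equality $\steq$ satisfies uniqueness of identity proofs and function
extensionality. Each universe $\UU$ of \emph{fibrant types} is included in the
corresponding $\UU^s$, contains $\unit$, and is closed under $\Sigma$.
Section~\ref{sec:sst} also uses closure of $\UU$ under $\Pi$, and that
$\UU_i : \UU_{i+1}$. We do not assume that strict and fibrant natural numbers
coincide.

All equalities and numbers below are strict. We write $A \iso B$ for strict
isomorphism and $\Fin_N$ for the strict pretype with $N$ elements. Proofs of
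equations are unique, so we omit them from tuples and suppress transport along
them.

\begin{definition}[essentially fibrant pretype, fibration]
A pretype $A$ is \emph{essentially fibrant} if we are given $A' : \UU$ with
$A' \iso A$. A function $p : E \to B$ is a \emph{fibration} if we are given a
family $F : B \to \UU$ and, for each $b : B$, an isomorphism
\[
  F(b) \;\iso\; \fib_p(b), \qquad\text{where}\quad
  \fib_p(b) \defeq \sm{e : E} p(e) \steq b.
\]
\end{definition}

Thus a fibration is a function whose fibres are all essentially fibrant. In
particular, $A$ is essentially fibrant exactly if $A \to \unit$ is a
fibration.

\begin{lemma} \label{lem:compose}
Isomorphisms are fibrations, and fibrations are closed under composition.
\end{lemma}
\begin{proof}
The fibres of an isomorphism are isomorphic to $\unit$. Let $p' : E' \to E$
and $p : E \to B$ be fibrations with families $F'$ and $F$. For $b : B$, let
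$\iota : F(b) \to \fib_p(b)$ be the given isomorphism. Then
\[
  \fib_{p \circ p'}(b) \;\iso\; \sm{u : \fib_p(b)} \fib_{p'}(\fst\, u)
  \;\iso\; \sm{v : F(b)} F'(\fst(\iota\, v)),
\]
and the right-hand side is a fibrant type.
\end{proof}

\section{Limits of Reedy Fibrant Diagrams} \label{sec:reedy}

\subsection{Inverse Categories and Matching Objects}

We first write out the definitions of~\cite[Section~4]{ACK16} in terms of
elements. A \emph{category} $\C$ has a pretype $\obj\C$ of objects and
pretypes of arrows, and its laws hold strictly. We call $\C$
\emph{essentially finite} if we are given $N : \Ns$ and an isomorphism
$\Fin_N \iso \obj\C$; the pretypes of arrows are unrestricted. In that case
equality of objects is decidable, because equality in $\Fin_N$ is.

\begin{definition}[inverse category]
A category $\C$ is \emph{inverse} if it comes with a \emph{rank} function
$\varphi : \obj\C \to \Ns$ such that every arrow $f : z \to y$ satisfies
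$\varphi_y \le \varphi_z$, and is an identity (in particular, $y \steq z$)
if $\varphi_y \steq \varphi_z$.
\end{definition}

We write $y \prec z$ for $\varphi_y < \varphi_z$. This relation is decidable,
transitive and irreflexive. Comparing ranks shows:
\begin{equation} \label{eq:dichotomy}
  \text{for every arrow $f : z \to y$, either $f$ is an identity or
  $y \prec z$, and not both.}
\end{equation}

For a functor $X : \C \to \UU^s$, we abbreviate $Xf(x)$ to $f \cdot x$. The
limit of $X$ is
\[
  \Lim X \defeq \sm{c : \prd{y : \obj\C} X_y}
  \prd{y,y' : \obj\C} \prd{f : y \to y'} f \cdot c_y \steq c_{y'}.
\]
Indeed, a function $A \to \Lim X$ becomes a compatible family of functions
$A \to X_y$ when its arguments are exchanged. We say that $X$ \emph{has a
fibrant limit} if $\Lim X$ is essentially fibrant.

\begin{definition}[matching object, Reedy fibrant diagram;
see~{\cite[Section~11]{Shu15}}]
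Let $\C$ be inverse and $X : \C \to \UU^s$ a functor. An element of the
\emph{matching object} $M^X_z$ is a family $m$ with a component $m_f : X_y$
for each non-identity arrow $f : z \to y$, such that
$g \cdot m_f \steq m_{g \circ f}$ for all $g : y \to y'$. (Here $g \circ f$ is
not an identity, since $y' \prec z$.) We call $X$ \emph{Reedy fibrant} if, for
every $z$, the \emph{matching map}
\[
  q_z : X_z \to M^X_z, \qquad q_z(x)_f \defeq f \cdot x,
\]
is a fibration.
\end{definition}

This $M^X_z$ is the limit of $X$ over the reduced coslice under $z$, as
in~\cite{ACK16}. By function extensionality,
\begin{equation} \label{eq:fibre}
  \fib_{q_z}(m) \;\iso\; \sm{x : X_z} \prd{f} f \cdot x \steq m_f,
\end{equation}
where $f$ ranges over the non-identity arrows out of $z$.

\subsection{Cones on Segments}

Fix an essentially finite inverse category $\C$ and a Reedy fibrant functor
$X : \C \to \UU^s$. A \emph{subset} of $\obj\C$ always means a decidable one,
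that is, a function $\obj\C \to \unit +^s \unit$.

\begin{definition}[segment, cone]
A subset $S$ is a \emph{segment} if $z \in S$ and $y \prec z$ imply $y \in S$.
A \emph{cone on $S$} is a family of elements $c_y : X_y$, for $y \in S$, such
that $f \cdot c_y \steq c_{y'}$ for every arrow $f : y \to y'$ between objects
of $S$. We write $L(S)$ for the pretype of cones on $S$.
\end{definition}

For $S \subseteq T$, forgetting components gives a \emph{restriction}
$L(T) \to L(S)$, and restrictions compose to restrictions.

\begin{lemma} \label{lem:step}
Let $S$ be a segment, and let $z \notin S$ be an object such that $S$ contains
every $y \prec z$. Then $S \cup \{z\}$ is a segment, and the restriction
$L(S \cup \{z\}) \to L(S)$ is a fibration.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $c : L(S)$. To extend the
family $c$ to $S \cup \{z\}$ is to choose one element $x : X_z$. The result is
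a cone exactly if it satisfies the equations for the arrows that involve $z$,
and~\eqref{eq:dichotomy} tells us what these are.
\begin{itemize}
\item There is no arrow $y \to z$ with $y \in S$, since both $z \steq y$ and
  $z \prec y$ would put $z$ into $S$.
\item An arrow $z \to z$ is the identity, and its equation holds.
\item The arrows $f : z \to y$ with $y \in S$ are precisely the non-identity
  arrows out of $z$. Their equations are $f \cdot x \steq c_y$.
\end{itemize}
For $f : z \to y$ of the last kind, put $m_f \defeq c_y$. For
$g : y \to y'$, we have
$g \cdot m_f \steq c_{y'} \steq m_{g \circ f}$ because $c$ is a cone, so
$m : M^X_z$. By~\eqref{eq:fibre}, the fibre of the restriction over $c$ is
therefore isomorphic to $\fib_{q_z}(m)$, which is essentially fibrant by
assumption.
\end{proof}

\subsection{Fibrant Limits}

The first claim below is~\cite[Theorem~4.10]{ACK16}, where $X$ is additionally
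assumed to take values in $\UU$.

\begin{theorem} \label{thm:main}
A Reedy fibrant functor $X : \C \to \UU^s$ on an essentially finite inverse
category has a fibrant limit. More generally, the restriction $L(T) \to L(S)$
is a fibration for all segments $S \subseteq T$.
\end{theorem}
\begin{proof}
Let $z_0, \ldots, z_{N-1}$ be the given enumeration of the objects. We prove
the following by induction on $k \le N$:
\begin{quote}
If $S \subseteq T$ are segments with
$T \setminus S \subseteq \{z_0, \ldots, z_{k-1}\}$, then $L(T) \to L(S)$ is a
fibration.
\end{quote}
For $k = 0$, the two segments have the same members and the restriction is an
isomorphism.

For the step, assume $T \setminus S \subseteq \{z_0, \ldots, z_k\}$ and write
$z \defeq z_k$. If $z \notin T \setminus S$, the induction hypothesis applies
as it stands. Otherwise, put
\[
  S' \defeq S \cup \{y \mid y \prec z\}.
\]
This is a segment because $\prec$ is transitive, and $z \notin S'$ because
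$\prec$ is irreflexive. Since $T$ is a segment containing $S$ and $z$, we have
$S' \cup \{z\} \subseteq T$. The restriction thus factors as
\[
  L(T) \longrightarrow L(S' \cup \{z\}) \longrightarrow L(S')
  \longrightarrow L(S).
\]
By Lemma~\ref{lem:step}, $S' \cup \{z\}$ is a segment and the middle map is a
fibration. The outer maps are fibrations by the induction hypothesis, because
$T \setminus (S' \cup \{z\})$ and $S' \setminus S$ are subsets of
$T \setminus S$ that do not contain $z$. By Lemma~\ref{lem:compose}, the
composite is a fibration.

For $k = N$, the condition on $T \setminus S$ always holds, which proves the
second claim. The first is the case $S = \emptyset$ and $T = \obj\C$, as
$L(\emptyset) \iso \unit$ and $L(\obj\C) \iso \Lim X$.
\end{proof}

\begin{remark}
The ranks enter only through~\eqref{eq:dichotomy} and the fact that $\prec$ is
decidable, transitive and irreflexive. We have not used that the order on
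ranks is total or well-founded.
\end{remark}

\subsection{Comparison with Earlier Proofs} \label{sec:comparison}

All the proofs mentioned in the introduction contain a main induction and
counterparts of Lemmas~\ref{lem:compose} and~\ref{lem:step}. Apart from
elementary properties of $<$ and $\steq$ on numbers, ours contains nothing
else. To prove the theorem under the stated hypotheses, the other strategies
need the following in addition.
\begin{enumerate}
\item \emph{Deleting a maximal object.} One needs a search, with its own
  induction, for an object of maximal rank, and a proof that the remaining
  objects are finite in number and one fewer. One must also show that they
  form an inverse category on which the diagram is still Reedy fibrant. This
  compares matching objects over two categories, and is left implicit
  in~\cite{ACK16}. Using subsets of a fixed category would remove this last
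  obligation, but not the search or the counting.
\item \emph{Adding one rank at a time.} One needs a bound on the ranks,
  finiteness of the pretype of objects of each rank, and essential fibrancy of
  finite products of fibrant types. Each takes a further induction. The last
  does not follow from closure of $\UU$ under $\Pi$, since $\Fin_N$ need not
  be fibrant. It is the special case of Theorem~\ref{thm:main} in which $\C$
  is discrete.
\item \emph{Following a linear order.} The hypotheses do not provide an
  enumeration compatible with the ranks, so one has to be constructed and
  proved correct.
\end{enumerate}
In exchange, our induction hypothesis concerns two segments and is used twice.
The earlier proofs are already short on paper, and the auxiliary facts above
are routine. The gain is that a complete proof no longer has to contain any of
them. Unfolding our recursion does list the objects in order of rank, but the
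proof never forms this list or establishes a property of it.

\section{Semi-Simplicial Types} \label{sec:sst}

We now deduce the application for which the theorem was designed. The
recursion is that of~\cite[Section~4.5]{ACK16}. It applies the theorem to a
category of faces, and the following standard reindexing justifies this.

\begin{lemma} \label{lem:weights}
Let $\C$ be inverse and $X, W : \C \to \UU^s$ be functors. If $X$ is Reedy
fibrant and $\sm{z : \obj\C} W_z$ is isomorphic to some $\Fin_N$, then the
pretype $\Nat(W,X)$ of natural transformations is essentially fibrant.
\end{lemma}
\begin{proof}
Let $\mathcal{E}$ be the category whose objects are the pairs $(z,w)$ with
$w : W_z$, and whose arrows $(z,w) \to (y,v)$ are the $f : z \to y$ with
$f \cdot w \steq v$. It is essentially finite, and inverse with rank
$\varphi_z$ at $(z,w)$. For the projection $\pi : \mathcal{E} \to \C$,
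currying gives $\Nat(W,X) \iso \Lim(X \circ \pi)$.

An arrow out of $(z,w)$ is the same as an arrow $f$ out of $z$, since $v$ is
forced to be $f \cdot w$. This correspondence respects identities and
composition, so it identifies the matching map of $X \circ \pi$ at $(z,w)$
with $q_z$. Hence $X \circ \pi$ is Reedy fibrant, and Theorem~\ref{thm:main}
applies.
\end{proof}

Let $\Delta_+$ be the category of the strict ordinals $[n] \defeq \Fin_{n+1}$
and strictly increasing maps. Let $\D_n$ be the full subcategory of
$\Delta_+^{\mathrm{op}}$ on $[0], \ldots, [n-1]$. It is inverse, with rank $k$
at $[k]$. For a functor $X$ on $\D_n$, put
\[
  M^X_n \defeq \Nat(W,X), \qquad\text{where } W_{[k]} \defeq \Delta_+([k],[n]).
\]
Unfolding the definitions, $M^X_n$ is the matching object at $[n]$ of any
extension of $X$ to $\D_{n+1}$. The elements of $W$ correspond to the
$2^{n+1}-2$ non-empty proper subsets of $[n]$. So, by Lemma~\ref{lem:weights},
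$M^X_n$ is essentially fibrant whenever $X$ is Reedy fibrant.

\begin{corollary} \label{cor:sst}
There is a family of fibrant types $\sst : \Ns \to \UU_{i+1}$ and, for each
$A : \sst_n$, a Reedy fibrant functor $\sem{A} : \D_n \to \UU_i$. Every Reedy
fibrant functor $\D_n \to \UU_i$ is strictly isomorphic to some $\sem{A}$.
\end{corollary}
\begin{proof}
We use induction on $n$. Let $\sst_0 \defeq \unit$, with the empty diagram.
Given $A : \sst_n$, we have a type $B_A : \UU_i$ and an isomorphism
$\beta : B_A \to M^{\sem{A}}_n$. Define the fibrant type
\[
  \sst_{n+1} \defeq \sm{A : \sst_n} (B_A \to \UU_i).
\]
Let $\sem{A,Y}$ extend $\sem{A}$ by
\[
  \sem{A,Y}_{[n]} \defeq \sm{b : B_A} Y(b), \qquad
  f \cdot (b,u) \defeq \beta(b)_f
\]
for each non-identity arrow $f$ out of $[n]$, with the identity of $[n]$
acting trivially. The new functor laws are the equations that make $\beta(b)$
an element of $M^{\sem{A}}_n$. The matching maps below $[n]$ are unchanged.
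The one at $[n]$ is $\beta \circ \fst$, whose fibre over $m$ is isomorphic to
$Y(\beta^{-1} m)$. Thus $\sem{A,Y}$ is Reedy fibrant.

Finally, let $X : \D_{n+1} \to \UU_i$ be Reedy fibrant. Its restriction to
$\D_n$ has the same matching maps below $[n]$, so by induction it is
isomorphic to some $\sem{A}$. This gives an isomorphism
$\theta : M^{\sem{A}}_n \to M^X_{[n]}$. Let $F$ be the family that comes with
the fibration $q_{[n]}$, and put $Y \defeq F \circ \theta \circ \beta$. Then
\[
  \sm{b : B_A} Y(b) \;\iso\; \sm{m : M^X_{[n]}} F(m) \;\iso\; X_{[n]}.
\]
Under this isomorphism, $q_{[n]}$ corresponds to
$\theta \circ \beta \circ \fst$, which is naturality with respect to the
non-identity arrows out of $[n]$. Hence $\sem{A,Y}$ is isomorphic to $X$.
\end{proof}

\section{Conclusions and Further Work} \label{sec:conclusions}

The fibrancy of finite Reedy limits follows from the one-object step and the
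composition of fibrations, by an induction along an arbitrary enumeration of
the objects. As in~\cite{ACK16}, this is an induction on strict natural
numbers, so it has no bearing on the open problem in standard homotopy type
theory.

We have not checked the proof by machine. A formalisation would allow its size
to be compared directly with that of~\cite{Ann18}. It would also be worth
trying the same induction for other properties of restriction maps, since it
applies to any class of maps that contains the isomorphisms and the one-object
restrictions and is closed under composition.

\begin{thebibliography}{ACKS23}

\bibitem[ACK16]{ACK16}
T.~Altenkirch, P.~Capriotti and N.~Kraus.
\newblock Extending homotopy type theory with strict equality.
\newblock In \emph{Computer Science Logic (CSL 2016)}, LIPIcs 62, 2016.
\newblock Numbering refers to arXiv:1604.03799.

\bibitem[ACKS23]{ACKS23}
D.~Annenkov, P.~Capriotti, N.~Kraus and C.~Sattler.
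\newblock Two-level type theory and applications.
\newblock \emph{Mathematical Structures in Computer Science} 33, 2023.
\newblock arXiv:1705.03307.

\bibitem[Alm26]{Alm26}
D.~Almeida.
\newblock A monoidal category of dependently sorted algebraic theories II:
categorical aspects.
\newblock arXiv:2606.00952, 2026.

\bibitem[Alt26]{Alt26}
T.~Altenkirch.
\newblock Any colour you like, as long as it's UIP: Semi-simplicial types from
weakenings and thinnings.
\newblock arXiv:2610.29585, 2026.

\bibitem[Ann18]{Ann18}
D.~Annenkov.
\newblock \emph{Adventures in Formalisation: Financial Contracts, Modules, and
Two-Level Type Theory}.
\newblock PhD thesis, University of Copenhagen. arXiv:1811.11317, 2018.

\bibitem[Cap17]{Cap17}
P.~Capriotti.
\newblock \emph{Models of Type Theory with Strict Equality}.
\newblock PhD thesis, University of Nottingham. arXiv:1702.04912, 2017.

\bibitem[Hoa62]{Hoa62}
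C.~A.~R. Hoare.
\newblock Quicksort.
\newblock \emph{The Computer Journal} 5(1):10--16, 1962.

\bibitem[KL21]{KL21}
K.~Kapulkin and P.~LeF. Lumsdaine.
\newblock Homotopical inverse diagrams in categories with attributes.
\newblock \emph{Journal of Pure and Applied Algebra} 225(4), 2021.
\newblock arXiv:1808.01816.

\bibitem[RB06]{RB06}
A.~R\u{a}dulescu-Banu.
\newblock Cofibrations in homotopy theory.
\newblock arXiv:math/0610009, 2006.

\bibitem[Shu15]{Shu15}
M.~Shulman.
\newblock Univalence for inverse diagrams and homotopy canonicity.
\newblock \emph{Mathematical Structures in Computer Science}
25(5):1203--1277, 2015.
\newblock arXiv:1203.3253.

\bibitem[Voe13]{Voe13}
V.~Voevodsky.
\newblock A simple type system with two identity types.
\newblock Unpublished note, 2013.

\bibitem[War62]{War62}
S.~Warshall.
\newblock A theorem on Boolean matrices.
\newblock \emph{Journal of the ACM} 9(1):11--12, 1962.

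\end{thebibliography}

\end{document}
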